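\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Magnetized stripes and ansatz-free phase boundaries in spin-orbit coupled spinor Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean-field ground states of a Raman spin-orbit coupled spinor Bose gas by minimizing over all wave functions in the thermodynamic limit. We do so at weak Raman coupling for any density and, for spin $1$, at low density along the whole line where three band minima are degenerate. For ferromagnetic interactions we find a phase absent from the known diagrams: a stripe with spontaneous longitudinal magnetization. We give its existence criterion in closed form for every spin $S$. At low density and weak coupling it occurs for all $S\geq2$, and for $S=1$ when $|c_2|/c_0>0.996$. For polar interactions we find that the biaxial stripe can be replaced by a direct first-order transition, which in the same limit happens for $c_2/c_0>3(\sqrt3-1)/8$. The dilute spin-$1$ gas has exactly five generic sequences of phases, all with explicit boundaries.
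\end{abstract}
\maketitle

\section{Introduction}
Raman dressing ties the spin of an atom to its momentum \cite{lin,campbell}, so that magnetic or nematic order in a condensate can bring crystalline order with it \cite{li,lan}. For spin $1$, Natu, Li and Cole \cite{natu} used a three-wave ansatz to predict a ferromagnetic stripe (FS), an $XY$ spiral and a biaxial nematic stripe (BN). These compete with the uniform plane-wave (PW) and zero-momentum (ZM) states. Sun \textit{et al.} \cite{sun}, Yu \cite{yu} and Martone \textit{et al.} \cite{martone} refined the diagram using larger variational families and numerical solutions of the Gross--Pitaevskii equation. Three features emerge at the interaction strengths they studied. Every stripe has zero mean longitudinal magnetization, the transition from PW to a stripe is of first order, and BN separates $XY$ from ZM.

We show that none of these features is general. Our main results are the following, with phases defined in Table~\ref{phases}.
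\begin{enumerate}
\item At weak Raman coupling and any density, a spin-$S$ ferromagnet has a \textit{magnetized stripe} (MS) between PW and FS when the coefficient $K_{\rm F}$ of Eq.~(\ref{KF}) is positive. When it is negative the transition is direct.
\item In the same regime, the polar spin-$1$ gas has a BN phase when $K_{\rm P}$ of Eq.~(\ref{KP}) is positive. When it is negative, $XY$ passes directly to ZM.
\item At low density, the spin-$1$ diagram near the triple degeneracy is given by Table~\ref{seq}, for every stable $c_2/c_0$ and every Raman coupling up to the merger of the minima.
\end{enumerate}
Each result follows from matching upper and lower bounds on the energy. No form or period is assumed for the wave function.

The closest analytic work includes the second-order anisotropy of the polar gas derived by K\"onig and Pixley \cite{konig}, the weak-coupling three-mode model of Cabedo and Celi \cite{cabedo}, and the spin-$1/2$ expansion of Martone and Stringari \cite{ms}. Our weak-coupling criteria are decided at fourth order. Magnetized stripes have been predicted for a different Hamiltonian, with spin-tensor--momentum coupling \cite{luo}.

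\section{Spin-$S$ Phenomenology}
We use the Hamiltonian of Ref.~\cite{natu} at zero detuning, extended to integer spin $S\geq1$. Lengths are in units of $1/k_0$ and energies in units of the recoil energy $E_R$. The Raman coupling is $\Omega=2h$ and the quadratic Zeeman shift is $q=2\epsilon$. With $\langle\cdot\rangle$ a spatial average, the grand potential density is
\begin{equation}\label{G}
{\cal G}=\big\langle|(-i\partial_x-S_z)\psi|^2+|\nabla_\perp\psi|^2+\psi^\dagger(hS_x+\epsilon S_z^2-\mu)\psi+I(\psi)\big\rangle .
\end{equation}
Here $I=\frac12\sum_fg_f|P_f(\psi\otimes\psi)|^2$, and $P_f$ projects on total spin $f=0,2,\dots,2S$ \cite{ho}. We write $n=\psi^\dagger\psi$, $\mathbf F=\psi^\dagger\mathbf S\psi$ and
\begin{equation}
g=g_{2S},\qquad c=\frac{S}{4S-1}\,(g_{2S-2}-g).
\end{equation}
For $S=1$ these are $g=c_0+c_2$ and $c=-c_2$, and
\begin{equation}\label{I1}
2I=c_0n^2+c_2|\mathbf F|^2=gn^2-c_2|A|^2,\qquad A=\psi_0^2-2\psi_1\psi_{-1}.
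\end{equation}
We call the gas ferromagnetic if $g_f>g>0$ for all $f<2S$, and polar if $S=1$ and $c_0,c_2>0$. Besides phase rotations and translations, ${\cal G}$ has the $Z_2$ symmetry ${\cal T}:\psi_j\to\psi_{-j}^*$, which reverses $F_z$.

The transverse kinetic energy is nonnegative, and the remaining terms can be minimized on each line parallel to $x$. Minimizers therefore depend on $x$ alone. Let $e$ be the infimum of ${\cal G}$ over periodic functions of all periods $L$. A \textit{ground state} is any sequence with $L\to\infty$ and ${\cal G}\to e$. Exact minimizers qualify, since a nearly optimal pattern can be repeated and closed on a long ring at bounded cost. The limit $L\to\infty$ is always taken first.

Working at fixed $\mu$ includes phase separation among the competitors. Names of phases and orders of transitions refer to leading order in the small parameter. Constants $C$ may depend on the fixed parameters, but not on $L$ or the small parameter.

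\begin{table}[tb]
\caption{Phases. The $\chi_{0,\pm}$ are the spin-$1$ amplitudes in the three band minima, and $\Theta=\arg(\chi_+\chi_-\chi_0^{*2})$. The phases $XY$ and BN are called PS1 and PS2 in Ref.~\cite{martone}.}\label{phases}
\begin{ruledtabular}
\begin{tabular}{lllcc}
Phase&Occupied minima&Orientation at small $\Omega$&Striped&$\langle F_z\rangle$\\ \hline
ZM&$\chi_0$&director along $z$&no&$0$\\
PW&$\chi_+$ or $\chi_-$&spin along $\pm z$&no&$\neq0$\\
$XY$&$|\chi_+|=|\chi_-|$, $\chi_0=0$&director in plane&yes&$0$\\
BN&all, $|\chi_+|=|\chi_-|$, $\Theta=\pi$&director tilted&yes&$0$\\
FS&all, $|\chi_+|=|\chi_-|$, $\Theta=0$&spin in plane&yes&$0$\\
MS&all, $|\chi_+|\neq|\chi_-|$&spin tilted&yes&$\neq0$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Weak Raman Coupling}\label{weak}
Choose the unit of density so that $\mu-\epsilon S^2$ equals $g$ for a ferromagnet and $c_0$ for a polar gas. Setting $\psi=e^{ixS_z}\Psi$ turns the integrand of Eq.~(\ref{G}), up to a constant that we drop, into
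\begin{equation}\label{L}
{\cal L}=|\Psi'|^2+W(\Psi)+h\Psi^\dagger(S_x\cos x+S_y\sin x)\Psi+\epsilon\Psi^\dagger(S_z^2-S^2)\Psi .
\end{equation}
For a ferromagnet $2W=g(n-1)^2+\sum_f(g_f-g)|P_f(\Psi\otimes\Psi)|^2$. For a polar gas $2W=c_0(n-1)^2+c_2|\mathbf F|^2$.

The zeros of $W$ form a compact manifold ${\cal M}$: the fully polarized unit spinors, or the unit directors times a phase. The Hessian $W''$ is positive in all directions normal to ${\cal M}$. For the ferromagnet this holds because $|S,S-j\rangle+|S-j,S\rangle$ does not lie in the channel $f=2S$ when $j\geq2$. Hence $W\geq(d^2+d^4)/C$, where $d$ is the distance to ${\cal M}$.

Let $\theta$ be the polar angle of the spin or director, with $m=\cos\theta$ and $s=\sin\theta$. On ${\cal M}$ the last term of Eq.~(\ref{L}) is $-\epsilon wt$, where
\begin{equation}
(t,w)=\big(s^2,\ S(2S-1)/2\big)\quad\text{(ferromagnet)},\qquad (t,w)=(m^2,\ 1)\quad\text{(polar)}.
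\end{equation}
The Raman field induces a competing anisotropy of order $h^2$, also linear in $t$. The two cancel at $\epsilon=\epsilon_2h^2$, with $\epsilon_2$ computed in Secs.~\ref{ferro} and \ref{polar}.

We claim that there are constants $K$ and $\sigma_0$ such that, for $\epsilon=\epsilon_2h^2+\sigma h^4$ with $\sigma$ bounded,
\begin{equation}\label{landau}
e=e_0(h)+h^4\min_{0\leq t\leq1}\big[Kt^2-w(\sigma-\sigma_0)t\big]+O(h^5).
\end{equation}
Moreover, in every ground state the local orientation approaches a minimizer, outside a fraction of space that vanishes with $h$. This is the energy of a spin reorientation transition \cite{horner}. For $K<0$ the minimizer jumps from $0$ to $1$. For $K>0$ it crosses the interval continuously,
\begin{equation}\label{tstar}
t_*=\frac{w(\sigma-\sigma_0)}{2K},\qquad\text{over a window}\qquad\Delta q=\frac{K\Omega^4}{4w}.
\end{equation}

\textit{Removing the fast oscillations.---} We adapt the method of averaging \cite{ll} so that it bounds the energy of every state. Regard spinors as real vectors and write
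\begin{equation}\label{change}
\Psi=\Phi+h\,\xi_1(x,\Phi)+h^2\xi_2(x,\Phi).
\end{equation}
The $\xi_l$ are smooth and supported near ${\cal M}$. In its explicit dependence on $x$, $\xi_1$ contains harmonic $1$, and $\xi_2$ contains harmonics $0$ and $2$. The map is invertible for small $h$, so no state is lost.

Put $\varrho^2=|\Phi'|^2+d(\Phi)^2$. Taylor expansion gives
\[
{\cal L}=|\Phi'|^2+W(\Phi)+\sum_{l=1}^4h^l\big[f_l(x,\Phi)+\omega_l(x,\Phi)\cdot\Phi'\big]+O(h\varrho^2+h^5).
\]
Order $l$ contains only the harmonics $l,l-2,\dots$. The coefficients can be cut off away from ${\cal M}$, where the perturbation is $O(hd^2)$. Let $\simeq$ denote equality up to a total derivative and $O(\varrho^2)$, and let a subscript $x$ denote the explicit derivative. We use three rules.
\begin{enumerate}
\item[(a)] If $f$ has harmonic $j\neq0$, then $f\simeq j^{-2}\nabla f_x\cdot\Phi'$. This follows from $(f_x)'=-j^2f+\nabla f_x\cdot\Phi'$.
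\item[(b)] The field $\xi_l$ first enters at order $l$, as $2\xi_{l,x}\cdot\Phi'+\nabla W\cdot\xi_l$. By (a), its harmonic $j\neq0$ contributes $(2+W''/j^2)\xi_{l,x}\cdot\Phi'$. The matrix is invertible on ${\cal M}$, and only values on ${\cal M}$ matter up to $O(\varrho^2)$. Thus $\xi_l$ can cancel all terms of that harmonic.
\item[(c)] For harmonic $0$, the term $\nabla W\cdot\xi_2$ can cancel the part of $f_2$ linear in the normal displacement. The normal part of $\omega_2$ can be written as $W''u$, and $W''u\cdot\Phi'\simeq(\nabla W\cdot u)'\simeq0$.
\end{enumerate}
These are linear conditions with symmetric data, so we choose solutions that respect the symmetries of ${\cal L}$. These include the screw motion $(x,\Psi)\to(x+x_0,e^{-ix_0S_z}\Psi)$. All total derivatives are then derivatives of $L$-periodic functions and integrate to zero.

Rule (b) removes order $h$, and $\xi_1$ on ${\cal M}$ is the usual linear response. Rules (b) and (c) reduce order $h^2$ to $E_2-2v(\Phi)\cdot\Phi'$. Here $E_2$ is the second-order energy, which is constant by the choice of $\epsilon_2$. The tangent field $v$ is defined by $v\cdot u=-\overline{\xi_{1,x}\cdot(u\cdot\nabla)\xi_1}$ for tangent $u$, where the bar averages over the explicit $x$.

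Order $h^3$ has only odd harmonics, so by (a) it is $O(h^3\varrho)$. Order $h^4$ equals its average on ${\cal M}$ up to $O(h^4\varrho)$. Since $2h^3\varrho\leq h\varrho^2+h^5$, completing the square gives, up to a total derivative,
\begin{equation}\label{normal}
{\cal L}=h^2E_2+R+h^4E_4(\Phi)+O(hR+h^5),\qquad R=|\Phi'-h^2v|^2+W(\Phi)\geq0 .
\end{equation}
We used $\varrho^2\leq C(R+h^4)$. By symmetry $E_4$ depends only on $t$, which we extend smoothly off ${\cal M}$ with values in $[0,1]$.

Equation (\ref{normal}) holds pointwise and gives $e\geq h^2E_2+h^4\min E_4-Ch^5$. For the upper bound, note that $v\cdot\nabla t=0$ on ${\cal M}$. Indeed, this quantity is invariant under phase and $z$ rotations, but odd under the symmetry $\Psi(x)\to\Psi^*(-x)$, which maps each orbit of those rotations to itself. A solution of $\Phi'=h^2v$ that starts at a minimum of $E_4$ therefore stays at a minimum and has $R=0$. Closing it on a long ring gives the matching bound. It follows that every ground state obeys
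\begin{equation}\label{conc}
\langle R\rangle\leq Ch^5,\qquad\langle E_4-\min E_4\rangle\leq Ch .
\end{equation}

\textit{Computing $K$.---} Insert $\Phi=\zeta+h^2\Phi_2(x)$ in Eq.~(\ref{normal}), with $\zeta\in{\cal M}$ constant and $\Phi_2$ of period $2\pi$. The $h^4$ coefficient of the mean energy is $E_4+|v|^2$ plus a nonnegative quadratic form in $\Phi_2$. Thus $E_4+|v|^2$ is the result of ordinary perturbation theory about $\zeta$, minimized over the second-order correction.

Now rotate the spin frame about $y$ so that $\zeta$ is independent of $\theta$. Then $S_x$ is linear in $(m,s)$, $S_z^2$ is quadratic, and $S_y$ is unchanged. Hence $E_4$ is a trigonometric polynomial in $\theta$ of degree at most four. As a function of $m^2$ it is therefore quadratic, which proves Eq.~(\ref{landau}).

Terms containing $S_y\sin x$ have degree less than four. So does $|v|^2$, because $v$ is bilinear in the $\cos x$ and $\sin x$ fields. We conclude that \textit{$K$ is the coefficient of $m^4$ in the fourth-order energy for the field $hS_x\cos x$ alone}.

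That problem is real in the $S_z$ basis, so imaginary corrections have no source. Each second-order amplitude $u$ is eliminated using
\begin{equation}\label{elim}
\min_u\ \overline{\alpha u'^2+\beta u^2+(j_0+j_2\cos2x)u}=-\frac{j_0^2}{4\beta}-\frac{j_2^2}{8(4\alpha+\beta)},
\end{equation}
where the first term is absent if $\beta=j_0=0$.

\section{Low Density}\label{dilute}
We now take $S=1$ and drop the assumption that $h$ is small. The three minima are degenerate on the line
\begin{equation}
h=2\sqrt\eta\,(1+\eta),\qquad\epsilon_*=\eta^2-2\eta,\qquad0<\eta<\sqrt5-2 .
\end{equation}
To see this, let $H(k)=(k-S_z)^2+hS_x+\epsilon_*S_z^2+4\eta$. Then
\[
\det H(k)=k^2(k^2-k_1^2)^2,\qquad k_1^2=1-4\eta-\eta^2 .
\]
The two outer diagonal entries of this tridiagonal matrix are positive. By the Schur complement, $H\geq0$, with one zero mode at each of $k=0,\pm k_1$. The line ends at the known tricritical point \cite{yu}. With $Z=1+6\eta+\eta^2$, the zero modes are
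\begin{equation}
\phi_0=\frac{(-\sqrt{2\eta},\ 1+\eta,\ -\sqrt{2\eta})}{\sqrt Z},\qquad
\phi_\pm=\frac{(1-\eta\pm k_1,\ -2\sqrt{2\eta},\ 1-\eta\mp k_1)}{2\sqrt{1-\eta}} .
\end{equation}

Lowering the density amounts to replacing $I$ by $\lambda I$ with $\lambda\to0$. Set $\epsilon=\epsilon_*+\lambda r$ and $\mu=-4\eta+\lambda\nu$. Then ${\cal G}=\langle\psi^\dagger H\psi\rangle+\lambda\langle f\rangle$, with $f=I+r\psi^\dagger S_z^2\psi-\nu n$. Let ${\cal E}(\chi)$ be the mean of $f$ in the state $\sum_j\chi_je^{ijk_1x}\phi_j$, which is the ansatz of Refs.~\cite{lan,natu}.

\textit{The ansatz is asymptotically exact.---} We show that
\begin{equation}\label{dil}
\lambda\min{\cal E}-C\lambda^{3/2}\leq e\leq\lambda\min{\cal E}.
\end{equation}
The upper bound is variational. Since $f\geq-C$, it implies $\langle\psi^\dagger H\psi\rangle\leq C\lambda$ in a ground state.

For $|k-jk_1|<k_1/3$ we have $Cu^\dagger Hu\geq(k-jk_1)^2|u|^2+|u_\perp|^2$, where $u_\perp$ is the part of $u$ orthogonal to $\phi_j$. Outside these windows $H\geq1/C$. Fourier projection therefore gives $\psi=\sum_j\chi_j(x)e^{ijk_1x}\phi_j+\psi_\perp$, with $\langle|\chi'|^2+|\psi_\perp|^2\rangle\leq C\lambda$. Cut the ring into cells of length $2\pi/k_1$, and replace $\chi$ by its mean in each cell. By the Poincar\'e inequality this changes $\psi$ by $O(\sqrt\lambda)$ in root mean square.

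The function $f_T=\min(f,T)$ lies below $f$ and is globally Lipschitz, so its mean also changes by $O(\sqrt\lambda)$. A three-wave state has $n\leq3|\chi|^2$ and mean density $|\chi|^2$, so $n\geq|\chi|^2/2$ on at least a fifth of a cell. For a large fixed $T$, the cell mean of $f_T$ thus exceeds $1$ outside some ball in $\chi$, and equals ${\cal E}(\chi)$ inside it. Since $\min{\cal E}\leq0$, this proves Eq.~(\ref{dil}). It also shows that all but a vanishing fraction of cells are close to a minimizer of ${\cal E}$.

\textit{The reduced energy.---} The density involves the overlaps $o_1=\phi_0\cdot\phi_\pm$ and $o_2=\phi_+\cdot\phi_-$. The symmetric bilinear form associated with $A$ takes the values $\alpha_0,\alpha_1,\eta,\eta o_1$ on the pairs $(0,0),(+,-),(\pm,\pm),(0,\pm)$. Explicitly,
\begin{equation}
o_1^2=\frac{8\eta}{(1-\eta)Z},\quad o_2=\frac{\eta(3+\eta)}{1-\eta},\quad\alpha_0=\frac{(1-\eta)^2}{Z},\quad\alpha_1=\frac{5\eta-1}{1-\eta}.
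\end{equation}
Let $n_0=|\chi_0|^2$, $p=|\chi_+|^2+|\chi_-|^2$ and $\tau=2|\chi_+\chi_-|\leq p$. Summing the squared harmonics of $n$ and $A$ in Eq.~(\ref{I1}) gives
\begin{equation}
{\cal E}=\tfrac12\big(G_0n_0^2+2G_{01}n_0p+G_1p^2+B\tau^2+2Jn_0\tau\cos\Theta\big)-\mu_0n_0-\mu_1p ,
\end{equation}
with
\begin{gather*}
G_0=g-c_2\alpha_0^2,\qquad G_1=g-c_2\eta^2,\qquad G_{01}=g+o_1^2(g-2c_2\eta^2),\\
B=\tfrac12go_2^2-c_2(\alpha_1^2-\tfrac12\eta^2),\qquad J=go_1^2-c_2\alpha_0\alpha_1,\\
\mu_0=\nu-4\eta r/Z,\qquad\mu_1=\nu-r(1-3\eta)/(1-\eta).
\end{gather*}
The optimal phase is $\Theta=0$ for $J<0$ and $\Theta=\pi$ for $J>0$. Define
\begin{equation}
G_2=G_1+B,\quad\Gamma=G_{01}-|J|,\quad D_1=(G_0-J^2/B)G_1-G_{01}^2,\quad D_2=G_0G_2-\Gamma^2 .
\end{equation}

\textit{Minimization.---} Write $n_0=nz$ and $p=n(1-z)$. If $B>0$, the optimal $\tau$ is $|J|n_0/B$ for $z<z_1=B/(B+|J|)$, and $p$ for larger $z$. If $B<0$ it is always $p$, and we set $z_1=0$. The interaction energy becomes $n^2U(z)/2$, where
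\[
U=\begin{cases}(G_0-J^2/B)z^2+2G_{01}z(1-z)+G_1(1-z)^2,&z<z_1,\\ G_0z^2+2\Gamma z(1-z)+G_2(1-z)^2,&z\geq z_1.\end{cases}
\]
The range $0<z<z_1$ is MS, and $z_1<z<1$ is FS or BN.

Minimizing over $n$ shows that a nonempty ground state maximizes $[\mu_0z+\mu_1(1-z)]/\sqrt U$. The values of $z$ that occur are thus those where $\sqrt U$ touches its convex envelope. On the two pieces, $(\sqrt U)''=D_{1,2}/U^{3/2}$. The pieces join with equal slope and $U''$ increases at the join, so $D_2>D_1$.

For $B<0$ there is one piece, which is convex or concave. For $B>0$ and $D_1>0$ the whole curve is convex. For $B>0$ and $D_1<0$ it starts concave and has at most one inflection. It then dips below its chord exactly when its final slope, $(G_0-\Gamma)/\sqrt{G_0}$, exceeds the chord slope $\sqrt{G_0}-\sqrt{G_1}$. These cases make up Table~\ref{seq}.

Stationarity in $z$ places the continuous boundaries at
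\begin{equation}
r=\frac{(1-\eta)Z}{2k_1^2(1+3\eta)}\,nU'(z),\qquad z=0,\ z_1,\ 1 .
\end{equation}
The first-order boundaries follow by equating the values of $-2{\cal E}$. These are $\mu_0^2/G_0$ for ZM, $\mu_1^2/G_1$ for PW, $\mu_1^2/G_2$ for $XY$, and $\mu_1^2/G_2+(G_2\mu_0-\Gamma\mu_1)^2/(G_2D_2)$ for FS or BN.

\begin{table}[tb]
\caption{Phases of the dilute spin-$1$ gas with increasing $q$, omitting borderline equalities. Here $\to$ is a continuous transition and $\Rightarrow$ a first-order one. ST stands for FS if $J<0$ and BN if $J>0$.}\label{seq}
\begin{ruledtabular}
\begin{tabular}{lll}
Conditions&Sequence&$\mu_0/\mu_1$ at $\Rightarrow$\\ \hline
$B<0$, $D_2<0$&$XY\Rightarrow$ ZM&$\sqrt{G_0/G_2}$\\
$B<0$, $D_2>0$&$XY\to$ ST $\to$ ZM&\\
$B>0$, $D_1<0$, $\Gamma>\sqrt{G_0G_1}$&PW $\Rightarrow$ ZM&$\sqrt{G_0/G_1}$\\
$B>0$, $D_1<0$, $\Gamma<\sqrt{G_0G_1}$&PW $\Rightarrow$ ST $\to$ ZM&$(\Gamma+\sqrt{BD_2/G_1})/G_2$\\
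$B>0$, $D_1>0$&PW $\to$ MS $\to$ ST $\to$ ZM&
\end{tabular}
\end{ruledtabular}
\end{table}

One identity will be useful for both signs of $c_2$. If $J>0$, then $\Gamma=g-c_2X$ with $X=2\eta^2o_1^2-\alpha_0\alpha_1$. Using $X-\eta\alpha_0=k_1^4/[(1-\eta)Z]$ and $\alpha_0-\eta=(1+\eta)k_1^2/Z$, we find
\begin{equation}\label{id}
G_0G_1-\Gamma^2=\frac{c_2k_1^4}{(1-\eta)Z}\left\{g\Big[2-\frac{(1-\eta)(1+\eta)^2}{Z}\Big]-c_2(X+\eta\alpha_0)\right\}.
\end{equation}
The square bracket is at least $1$, while $0<X+\eta\alpha_0\leq(1+2\eta)/Z<1$ and $g>\max(0,c_2)$. Hence $\Gamma>0$, and $G_0G_1-\Gamma^2$ has the sign of $c_2$.

\section{Ferromagnetic Regime: $c_2<0$ and Higher Spin}\label{ferro}
For a spin-$S$ ferromagnet, let $a=S/(1+2g)$. We show that $\epsilon_2=(1-2a)/(4S-2)$ and that $K=K_{\rm F}$, where
\begin{equation}\label{KF}
\begin{split}
64K_{\rm F}={}&S(16a^3-48a^2+44a-11)-30a^3(S-a)-\frac{(3S+Sa-3a^2)^2}{2+g}\\
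&-\frac{S(2S-1)}{2+c}-\frac{8S(S-a)^2}{(2S-1)c}.
\end{split}
\end{equation}

Write $\Psi=\rho\,e^{-i\vartheta S_y}(|S\rangle+y|S-2\rangle+\cdots)$, with the bracket normalized. The amplitude $y$ is $O(h^2)$, and the omitted components have no source at that order. With $\kappa^2=S(2S-1)$, the energy density in the field $hS_x\cos x$ is, through order $h^4$,
\[
\rho'^2+y'^2+\rho^2\big(\tfrac S2-\kappa y\big)\vartheta'^2+\tfrac g2(\rho^2-1)^2+2cy^2+hS\rho^2\cos x\sin\vartheta+\epsilon\rho^2\big(\kappa y-\tfrac{\kappa^2}2\big)\sin^2\vartheta .
\]
The term $2cy^2$ arises because $|S,S-2\rangle+|S-2,S\rangle$ has squared norm $4S/(4S-1)$ in the channel $f=2S-2$.

Expand $\rho=1+h\rho_1+h^2\rho_2$, $\vartheta=\theta+h\vartheta_1+h^2\vartheta_2$ and $y=h^2y_2$. Linear response gives $\rho_1=-as\cos x$ and $\vartheta_1=-m\cos x$. The second-order energy is $-Sm^2/4-(Sa+\kappa^2\epsilon_2)s^2/2$, to which the $\sin x$ field adds a constant. It is independent of $\theta$ at the stated $\epsilon_2$.

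At fourth order, the terms without second-order amplitudes average to
\[
\frac{S}{16}\big[m^4+(6a-5a^2)s^2m^2\big]+\frac{3g}{16}a^4s^4-\frac S8(1-2a)\big[m^4+(4a-1)s^2m^2+a^2s^4\big]-\sigma wt .
\]
After an integration by parts, the other terms have the form (\ref{elim}), with
\[
\begin{array}{c|ccc}
u&(\alpha,\beta)&j_0&j_2\\ \hline
\rho_2&(1,2g)&\frac12[3a(S-a)s^2-S]&\frac12[a(S-3a)s^2-3Sm^2]\\
\vartheta_2&(S/2,0)&0&\frac12S(1+2a)sm\\
y_2&(1,2c)&\kappa(\epsilon_2s^2-\frac12m^2)&\frac12\kappa m^2
\end{array}
\]
Collecting the coefficient of $m^4$, with $s^2=1-m^2$ and $2ga=S-a$, gives Eq.~(\ref{KF}).

\textit{Order in the tilted state.---} Suppose $K_{\rm F}>0$ and $0<t_*<1$. As $h\to0$, every ground state satisfies
\begin{equation}\label{order}
\langle n^2\rangle-\langle n\rangle^2=2a^2t_*h^2+o(h^2),\qquad\langle F_z(x)F_z(x+\ell)\rangle=S^2(1-t_*)+o(1),
\end{equation}
uniformly in $\ell$. The state thus has both density stripes and long-range magnetic order, and is the MS phase.

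Let $\varphi(x)$ be the azimuth of the spin of $\Phi$. Equations (\ref{change}) and (\ref{conc}) give $n=1-2ahs\cos(x-\varphi)+O(h^2)$ in root mean square. Rule (a) and $\langle|\Phi'|\rangle=O(h^2)$ allow us to average over the explicit $x$, which proves the first relation.

For the second we must exclude domain walls. Let $m_*^2=1-t_*$, extend $m$ smoothly and symmetrically off ${\cal M}$, and define $N_\pm=\{d\leq\delta h^2,\ |m\mp m_*|\leq\delta\}$. A wall is an interval on which $\Phi$ passes from one set to the other while staying outside both. For $h\ll\delta^2\ll1$, the $O(h^5)$ error in Eq.~(\ref{normal}) is dominated there by the positive terms. Omitting the total derivative,
\[
C({\cal L}-e)\geq m'^2+h^4(m^2-m_*^2)^2\geq2h^2|m'|\,|m^2-m_*^2| .
\]
As in Ref.~\cite{mm}, each wall therefore costs at least $\Sigma h^2$, with $\Sigma>0$ independent of $\delta$ and $h$.

Now cut out the walls and apply ${\cal T}$ to the negative domains. Join consecutive domains by bridges of length about $h^{-2}$ inside $N_+$, on which $|\Phi'-h^2v|\leq C\delta h^2$. In the frame of Eq.~(\ref{G}) the azimuth winds at a rate $1+O(h^2)$, so it can be matched by changing the bridge length by $O(1)$. The overall phase is matched by rephasing the next domain. Each bridge costs at most $C(\delta^2+h)h^2<\Sigma h^2/2$, and closing the ring costs $O(1)$.

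The new state is periodic, so it has $\int({\cal L}-e)\geq0$ by the definition of $e$. The original number of walls $N_w$ must then obey $N_w\Sigma h^2/2\leq L({\cal G}-e)+O(1)$, and the density of walls vanishes. By Eq.~(\ref{conc}), only a fraction $O(h/\delta^2)$ of space lies outside $N_+\cup N_-$. Letting $h\to0$ and then $\delta\to0$ proves Eq.~(\ref{order}).

\textit{Where MS occurs.---} At low density, $g,c\to0$ with $c/g$ fixed, and Eq.~(\ref{KF}) becomes
\begin{equation}
K_{\rm F}\to\tfrac7{32}\,S(S-\tfrac12)(S-1)(S-\tfrac32).
\end{equation}
Every ferromagnet with $S\geq2$ therefore has an MS phase at low enough density and Raman coupling, whatever its scattering-length ratios. For $S=1$ this limit vanishes, and the next order is
\begin{equation}\label{K1}
K_{\rm F}\approx\frac{c^2-247gc-128g^2}{256\,c}.
\end{equation}
MS then requires $c/g>(247+\sqrt{61521})/2\approx247.5$. The calculation of Sec.~\ref{dilute} gives an independent check, since
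$BD_1=\frac12g\eta^2(c^2-247gc-128g^2)+O(\eta^3)$.

For the dilute spin-$1$ gas at finite $\Omega$, Eq.~(\ref{id}) excludes BN when $c_2<0$. Indeed, $J>0$ implies $G_{01}\geq\Gamma>\sqrt{G_0G_1}$, which leaves only rows 1 and 3 of Table~\ref{seq}. The point where PW, FS and ZM meet, located numerically in Refs.~\cite{sun,yu,martone}, is given by
\begin{equation}\label{CF}
g(1+2o_1^2)-c_2(2\eta^2o_1^2+\alpha_0\alpha_1)=\sqrt{G_0G_1}.
\end{equation}
The $XY$ phase also occurs on the ferromagnetic side. At $\eta=1/5$ we have $B=(16g+c_2)/50$, which is negative for $|c_2|/c_0>16/17$.

\section{Polar Regime: $c_2>0$}\label{polar}
Let $\gamma=1/(1+2c_2)$. Here $\epsilon_2=-\gamma/2$ and $K=K_{\rm P}$, where
\begin{equation}\label{KP}
K_{\rm P}=\frac{\gamma^4}{32}\left[\frac{9c_0}{2+c_0}-12c_2+4c_2^2-\frac{16c_2^2}{c_0}\right].
\end{equation}
To derive this, use Cartesian spin components and write $\Psi=\rho\,(\cos b\sin\vartheta,\,-i\sin b,\,\cos b\cos\vartheta)$. The energy density in the field $hS_x\cos x$ is
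\begin{multline*}
\rho'^2+\rho^2(b'^2+\vartheta'^2\cos^2b)+\tfrac{c_0}2(\rho^2-1)^2+\tfrac{c_2}2\rho^4\sin^22b\\
+h\rho^2\cos x\sin2b\cos\vartheta-\epsilon\rho^2\cos^2b\cos^2\vartheta .
\end{multline*}
The only first-order response is $b_1=-\gamma m\cos x$. The second-order energy is $-(\gamma/2+\epsilon_2)m^2$, which fixes $\epsilon_2$ (compare Ref.~\cite{konig}).

At fourth order, the terms without second-order amplitudes average to $\gamma^4(1-2c_2)m^4/4-\sigma t$. The amplitude $\rho_2$ has $(\alpha,\beta)=(1,2c_0)$ and source $\gamma^2m^2(2c_2-3\cos2x)$. The amplitude $\vartheta_2$ has $(\alpha,\beta)=(1,0)$ and source $\gamma sm\cos2x$, while $b_2$ has no source. Equation (\ref{elim}) gives
\[
K_{\rm P}=\gamma^4\left[\frac{1-2c_2}4-\frac{c_2^2}{2c_0}-\frac9{16(2+c_0)}\right]+\frac{\gamma^2}{32},
\]
which is Eq.~(\ref{KP}).

A tilted director is the BN phase, so the sign of $K_{\rm P}$ decides whether BN survives at weak Raman coupling. For $c_0=0.4$, the value quoted in Ref.~\cite{natu}, it survives only for $c_2/c_0\lesssim0.24$. Reference \cite{natu} associated BN with large $c_2$, but in this regime large $c_2$ removes it. At low density the condition for BN is
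\begin{equation}
9c_0^2-24c_0c_2-32c_2^2>0,\qquad\text{that is,}\qquad\frac{c_2}{c_0}<\frac{3(\sqrt3-1)}8\approx0.27 .
\end{equation}
Section \ref{dilute} again provides a check, since $D_2=\frac12\eta^2(9c_0^2-24c_0c_2-32c_2^2)+O(\eta^3)$.

For the dilute gas at finite $\Omega$, we have $J>0$ because $g>c_2$ and $o_1^2>\max(0,\alpha_0\alpha_1)$. Also $G_{01}>g>G_0,G_1$, which makes $D_1$ negative whenever $B>0$. Thus neither FS nor MS occurs, and Eq.~(\ref{id}) rules out a direct PW--ZM transition. It follows that BN exists exactly when $D_2>0$. The phases $XY$, PW and BN meet at $B=0$, or
\begin{equation}\label{CP}
\frac{c_2}{c_0}=\frac{\eta^2(3+\eta)^2}{2(1-10\eta+20\eta^2-2\eta^3-\eta^4)} .
\end{equation}
This gives in closed form the finite low-density limit noted in Ref.~\cite{martone}.

\section{Experimental Relevance}
For $^{23}$Na ($c_2/c_0\approx0.03$) and $^7$Li ($c_2/c_0\approx-0.5$), our criteria give the weak-coupling sequences found in Ref.~\cite{martone}. Equations (\ref{CP}) and (\ref{CF}) happen to place the respective low-density meeting points both near $\eta=0.056$, or $\Omega\approx1.0E_R$.

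For spin $1$, the MS region given by Eq.~(\ref{K1}) lies very close to collapse. Larger spin is much more favorable. As $S\to\infty$ at fixed $g$ and $c$,
\[
\frac{K_{\rm F}}{S^4}\to\frac{u^3(9u^2-2)}{8(3u+1)},\qquad u=\frac1{1+2g},
\]
which is positive for interaction energies up to $0.56E_R$. For $S=8$ and $g=1/6$, Eq.~(\ref{KF}) is positive for all $c\geq0.01$. These figures assume contact interactions, and dipolar forces would have to be added for magnetic atoms.

The signature of MS is a density Bragg peak together with a magnetization of spontaneous sign. By Eqs.~(\ref{tstar}) and (\ref{order}), the Bragg weight grows linearly across the window, while the magnetization vanishes as a square root at the FS edge. The window is narrow, of order $\Omega^4$, so both $q$ and the detuning must be controlled on that scale.

\section{Conclusions and Future Directions}
The unrestricted mean-field problem has a magnetized stripe phase in addition to the three stripes known before, and this phase is generic for dilute ferromagnets with $S\geq2$. The biaxial stripe obeys an explicit existence criterion and can be absent. The weak-coupling and low-density calculations are independent and agree where they overlap.

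Our results are asymptotic. We have not bounded numerically how small $\Omega$ or the density must be, evaluated the offset $\sigma_0$, or proved that the stripes are exactly periodic. It remains to follow the MS phase to finite coupling at finite density, and to determine how quantum fluctuations shift its boundaries.

\end{document}
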